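\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\ecc}{\operatorname{ecc}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\PoA}{\operatorname{PoA}}

\title{On the Price of Anarchy of the\\ Max-Distance Network Creation Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In the max-distance network creation game of Demaine et
al.~[PODC'07], each of $n$ agents buys incident edges at price $\alpha$ and
also pays her largest distance to another agent. The price of anarchy is
known to be constant for polynomially small $\alpha$ and for $\alpha>19$. In
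between, the best published upper bound is of order $2^{2\sqrt{\log n}}$.
Schlegel recently proved a lower bound of $2^{(1-o(1))\sqrt{\log n}}$ at the
single price $\alpha=1$. He asked what happens at other prices, and what the
right constant in the exponent is.

We determine the price of anarchy up to a polylogarithmic factor for every
$\alpha$ outside the interval $(1,2]$. For $\alpha>2$ we use the critical pairs
and min cycles of Bil\`o and Lenzner to bound it by $O(\log n)$. For
$\alpha\le1$ it equals $\alpha\cdot2^{\sqrt{2\log n+\log^2\alpha}}$ up to a
factor of $O(\log^{3/2}n)$. Hence the constant in the exponent is $\sqrt2$,
and for $\alpha\le1$ the price of anarchy is bounded exactly when $\alpha$ is
polynomially small.
\end{abstract}

\section{Introduction}
When the links of a network are paid for by its participants, nobody is
responsible for the network as a whole. Network creation games measure the
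resulting loss by the \emph{price of anarchy}~\cite{KP99}, which compares the
worst equilibrium with a centrally planned network. In the standard models
this comes down to a geometric question: how far apart can two agents be if
nobody wants to change her links?

We study this question for agents who care about their worst
connection~\cite{De07}. One way to answer it is to show that all equilibria are
trees, and for the sum version of the game Bil\`o and Lenzner~\cite{BL18}
developed a technique for doing so. We show that their technique also controls
the distances at prices where equilibria may contain cycles. At low prices,
where its basic inequality no longer excludes anything, we construct
equilibria whose diameter is almost as large as possible.

\subsection{Model and Definitions}
There is a set $V$ of $n\ge3$ agents and an edge price $\alpha>0$. Agent $v$
chooses a set $S_v\subseteq V\setminus\{v\}$ and \emph{buys} the edge $(v,x)$
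for each $x\in S_v$. All bought edges together form an undirected network $G$
with distance function $d$. The cost of $v$ is
\[
 \alpha|S_v|+\ecc(v),\qquad\text{where }\ecc(v)=\max_{x\in V}d(v,x).
\]
It is infinite if $G$ is disconnected. The network is \emph{stable} if the
strategies form a pure Nash equilibrium, that is, if no agent can strictly
lower her cost by choosing another set. A stable network is connected and each
of its edges has one buyer. Stable networks always exist: take a star bought
by its center if $\alpha\ge1/(n-2)$, and a clique otherwise.

The \emph{social cost} is the sum of the agents' costs. We write
$\PoA(n,\alpha)$ for the largest social cost of a stable network divided by the
smallest social cost of any network.

The \emph{radius} $\rad(G)$ is the smallest eccentricity in $G$. A
\emph{block} is a maximal biconnected subgraph with at least three vertices.
A path between two vertices of a block $H$ stays in $H$, so distances in $H$
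and in $G$ agree. For each vertex $y$, all paths from $y$ to $H$ first meet $H$
in the same vertex, the \emph{gate} of $y$. The symbol $\ecc$ always refers to
$G$, whereas $\rad(H)$ is the radius of the graph $H$. Logarithms written
$\log$ are binary.

\subsection{Related Work}
The original game, in which agents pay the sum of their distances, is due to
Fabrikant et al.~\cite{Fab03}. Bil\`o and Lenzner~\cite{BL18} proved that its
equilibria are trees for $\alpha>4n-13$, and Dippel and Vetta~\cite{DV24}
extended this to $\alpha>2n$. The idea of~\cite{BL18} is to find a
\emph{critical pair}: two agents, each of whom can redirect an edge to the
other and use the other's shortest paths, while one of them also drops a second
edge. The loss of that edge is repaired along a \emph{min cycle}, a notion
from~\cite{L14} that is also used in~\cite{AM17}. Bil\`o and Lenzner suggest
trying their technique on the tree question of the max version. They do not
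study its price of anarchy.

The max version was introduced by Demaine et al.~\cite{De07}, whose
ball-growing argument leads to the general bound
$\PoA=O(4^{\sqrt{\log n}})$; see~\cite{MS13,Sch26}. Mihal\'ak and
Schlegel~\cite{MS13} proved a constant bound for $\alpha=O(n^{-1/2})$ and for
$\alpha>129$. Wang~\cite{W22} combined their average degree method with min
cycles and showed that for $\alpha>19$ all stable networks are trees and the
price of anarchy is at most $3$.

The closest work to ours is by Schlegel~\cite{Sch26}. He proves a constant
bound for $\alpha\le n^{-\varepsilon}$, for each fixed $\varepsilon>0$, and
\[
 \PoA(n,1)\ge2^{\sqrt{\log n}-O(\log\log n)}
\]
for infinitely many $n$. His equilibria are subdivided bipartite double covers
of the distance-uniform graphs of Lavrov, Loh and Messegu\'e~\cite{LLM}, and
they rely on indifference at $\alpha=1$. He asks which other prices admit an
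unbounded price of anarchy, and where between $1$ and $2$ the coefficient of
$\sqrt{\log n}$ lies.

\subsection{Our Contribution}
In Section~\ref{sec:high} we show that for $\alpha>2$ every stable network has
diameter $O(\alpha+\log n)$, so that the price of anarchy is $O(\log n)$. We use
the same strategy change as the main proof of~\cite{BL18}. There it yields a
contradiction. Here we apply it to two different critical pairs and obtain that
the girth of a block is at least half of its radius.

In Section~\ref{sec:low} we treat low prices. Let
\[
 \Phi_n(x)=\sqrt{2\log n+x^2}-x ,
\]
which is the positive root $k$ of $k^2/2+kx=\log n$. For all $n$ and all
$\alpha\le1$ we prove
\[
 2^{-13}\cdot2^{\Phi_n(\log(1/\alpha))}\ \le\ \PoA(n,\alpha)\ \le\
 O(\log^{3/2}n)\cdot2^{\Phi_n(\log(1/\alpha))}.
\]
Both bounds improve the known exponent already at $\alpha=1$. They settle
Schlegel's second question, with the answer $\sqrt2$, and they settle his first
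question for all prices below $1$. This part uses further tools, which we
credit where they appear.

We do not determine the price of anarchy for $1<\alpha\le2$. In that interval we
only lower the coefficient in the upper bound from $2$ to $\sqrt2$.

\section{A Logarithmic Bound for Edge Prices Above 2}\label{sec:high}
We first transfer critical pairs and min cycles to our setting. Then we use
them to show that a block of large radius has no short cycle. Finally, we show
that such a block branches so often that it must contain a cycle of
logarithmic length.

\subsection{Redundant Edges}
\begin{definition}[Redundant Edge]
An edge $(a,a')$ bought by $a$ is \emph{redundant for} a vertex $b$ if some
shortest path from $b$ to $a'$ avoids $a$. Otherwise it is \emph{essential for}
$b$.
\end{definition}

\noindent If $(a,a')$ is essential for $b$, then it is the last edge of every
shortest path from $b$ to $a'$, and $d(b,a')=d(b,a)+1$. In particular, the edge
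is redundant whenever $d(b,a')\le d(b,a)$.

The following is the basic inequality of~\cite{BL18}. Its max version, for
$j=1,2$, appears in~\cite{W22}.

\begin{lemma}\label{lem:basic}
Let $a\ne b$ be agents in a stable network. If $a$ buys $j\ge0$ edges that are
redundant for $b$, then $\ecc(a)\le\ecc(b)+1-(j-1)\alpha$.
\end{lemma}
\begin{proof}
Let $a$ replace these $j$ edges by the edge $(a,b)$. Consider a shortest path in
$G$ from $b$ to a vertex $x\ne a$. If it leaves $a$ along a deleted edge
$(a,a')$, we replace its part up to $a'$ by a shortest path that avoids $a$. So
we may assume that the path avoids $a$, or that its part from $a$ to $x$ survives
the change. In both cases the new distance from $a$ to $x$ is at most
$\ecc(b)+1$. Agent $a$ saves $(j-1)\alpha$, and stability gives the claim.
\end{proof}

\noindent As a first consequence we recover the known fact~\cite{MS13} that it
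suffices to bound the radius.

\begin{lemma}\label{lem:radius}
The social cost of a stable network of radius $r$ is at most
$2+\frac{2(r+1)}{\alpha+2}$ times the optimum.
\end{lemma}
\begin{proof}
Let $\ecc(b)=r$. Each vertex $a'\ne b$ is the end of at most one edge $(a,a')$
that is essential for $b$, so there are at most $n-1$ such edges. They include
all edges bought by $b$. By Lemma~\ref{lem:basic}, each other agent pays at most
$r+1+\alpha$ for her redundant edges and her eccentricity together. Thus the
social cost is at most $2\alpha(n-1)+n(r+1)$. The optimum is at least
$\alpha(n-1)+n\ge(\alpha+2)n/2$.
\end{proof}

\subsection{Critical Pairs and Min Cycles}
We use a relaxed form of the definition in~\cite{BL18}. It does not ask that a
shortest path between the two agents start with one of the specified edges.

\begin{definition}[Critical Pair]
Let $v\ne u$ be vertices of a block $H$, and let $e_1,e_2$ be distinct edges of
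$H$ bought by $v$. We call $\langle v,u\rangle$ a \emph{critical pair} with edges
$e_1,e_2$ if $u$ buys an edge that is redundant for $v$. The pair is
\emph{strong} if both $e_1$ and $e_2$ are redundant for $u$.
\end{definition}

\begin{lemma}\label{lem:strong}
Every critical pair $\langle v,u\rangle$ of a stable network satisfies
$\ecc(u)\le\ecc(v)+1$. For $\alpha>2$ it is not strong.
\end{lemma}
\begin{proof}
The inequality is Lemma~\ref{lem:basic} with $j=1$. For a strong pair the same
lemma with $j=2$ gives $\ecc(v)\le\ecc(u)+1-\alpha$. The two inequalities
together imply $\alpha\le2$.
\end{proof}

\begin{definition}[Min Cycle, Directed Cycle]
A cycle of $G$ is a \emph{min cycle} if it contains a shortest path of $G$
between any two of its vertices. It is \emph{directed} if each of its vertices
buys exactly one of its edges.
\end{definition}

\noindent The next two lemmas are known from~\cite{BL18,W22}. We include their
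short proofs.

\begin{lemma}\label{lem:directed}
A shortest cycle through a given edge is a min cycle. For $\alpha>2$, every min
cycle of a stable network is directed.
\end{lemma}
\begin{proof}
Let $C$ be a shortest cycle through $e$. Then $C-e$ is a shortest path in $G-e$.
Take a shortest path of $G$ between two vertices of $C$ and remove $e$ from it,
if present. This leaves at most two paths of $G-e$ with their ends on $C$. Each
of them can be replaced by a subpath of $C-e$ that is no longer. Hence $C$ is a
min cycle.

Now let $x_0,\dots,x_{\ell-1}$ be a min cycle that is not directed. Some vertex,
say $x_0$, buys both of its edges on the cycle. Put $i=\lfloor\ell/2\rfloor$ and
let $u$ be the buyer of the edge between $x_i$ and $x_{i+1}$. Every arc of
length at most $\ell/2$ is a shortest path. One such arc leads from $x_0$ to the
other end of $u$'s edge and avoids $u$. Two further such arcs lead from $u$ to
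$x_1$ and to $x_{\ell-1}$ and avoid $x_0$. So $\langle x_0,u\rangle$ is a strong
critical pair, contrary to Lemma~\ref{lem:strong}.
\end{proof}

\begin{lemma}\label{lem:block}
For $\alpha>2$, let $H$ be a block of a stable network, with each edge directed
away from its buyer. Then $H$ is strongly connected, and
$\ecc(x)\le\ecc(b)+2$ for all $x,b\in V(H)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:directed} every edge of $H$ lies on a directed cycle, so $H$
is strongly connected. Follow a directed walk $x=x_0,x_1,\dots$ in $H$. Edges
that are essential for $b$ increase the distance from $b$, so there is a first
edge $(x_j,x_{j+1})$ that is redundant for $b$. Lemma~\ref{lem:basic} gives
$\ecc(x_j)\le\ecc(b)+1$. If $j\ge1$, then $x_0,\dots,x_j$ is a shortest path.
Thus $(x_0,x_1)$ is redundant for $x_j$, and $\ecc(x)\le\ecc(x_j)+1$.
\end{proof}

\subsection{The Girth of a Block}
We now let the first agent of a critical pair give up both of her edges for a
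single edge to her partner. The farther away the partner is, the closer are the
vertices that the partner reaches only through her. So the change pays off
unless the detour to these vertices is long.

\begin{lemma}\label{lem:detour}
For $\alpha>2$, let $\langle v,u\rangle$ be a critical pair of a stable network
with edges $e_1,e_2$, and let $\ell_i$ be the length of a shortest cycle through
$e_i$. Then there is an $i\in\{1,2\}$ such that $e_i$ is essential for $u$ and
$\ell_i\ge d(u,v)+\alpha+1$.
\end{lemma}
\begin{proof}
Let $C_i$ be a shortest cycle through $e_i$. It is directed by
Lemma~\ref{lem:directed}, so $C_i-e_i$ contains neither $e_1$ nor $e_2$.

Let $v$ replace $e_1$ and $e_2$ by $(v,u)$. She saves at least $\alpha$. By
stability, some vertex $x$ is now at distance at least $\ecc(v)+\alpha$ from her.
By Lemma~\ref{lem:strong} this exceeds $\ecc(u)+1$. Therefore every shortest
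path from $u$ to $x$ in $G$ passes through $v$.

Fix such a path. Its part from $v$ to $x$ has length
\[
 d(u,x)-d(u,v)\le\ecc(v)+1-d(u,v)\le\ecc(v).
\]
This part cannot have survived the change, so it starts with some $e_i$. That
edge is essential for $u$, since otherwise the path could be rerouted to
avoid $v$. Replacing $e_i$ by $C_i-e_i$ gives a walk from $v$ to $x$ in the new
network. Hence
\[
 \ecc(v)+\alpha\le(\ell_i-2)+\ecc(v)+1-d(u,v).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:girth}
For $\alpha>2$, let $H$ be a block of a stable network that is not a cycle. Then
every cycle of $H$ is longer than $\rad(H)/2$.
\end{lemma}
\begin{proof}
Let $C$ be a shortest cycle of $H$. It is directed and has no chord, so $H$ has a
vertex outside $C$. By strong connectivity, some $v\in V(C)$ buys an edge $e_2$
of $H$ that leaves $C$. Let $e_1$ be the edge of $C$ that $v$ buys. In the
notation of Lemma~\ref{lem:detour}, the length of $C$ is $\ell_1\le\ell_2$.

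First let $u$ be a vertex of $H$ farthest from $v$. She buys an edge of $H$, and
its other end is no farther from $v$. Thus $\langle v,u\rangle$ is a critical
pair, and Lemma~\ref{lem:detour} gives $\ell_2>d(u,v)\ge\rad(H)$.

Next take a shortest cycle through $e_2$, which is a directed min cycle. Let $u'$
be the vertex $\lfloor\ell_2/2\rfloor$ steps after $v$ on it. The edge that $u'$
buys on this cycle is redundant for $v$, so $\langle v,u'\rangle$ is a critical
pair. Moreover, $e_2$ is redundant for $u'$. Hence Lemma~\ref{lem:detour} must
hold with $i=1$, and $\ell_1>\lfloor\ell_2/2\rfloor+3>\rad(H)/2$.
\end{proof}

\subsection{Combining the Ingredients}
It remains to show that a large block branches often. The swap in the next
proof is taken from Wang~\cite{W22}, who uses it for $\alpha>5$; see
also~\cite{MS13}.

\begin{lemma}\label{lem:paths}
For $\alpha>2$, let $H$ be a block of a stable network with $\rad(H)\ge6$. Then
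$H$ contains no path of four vertices that all have degree $2$ in $H$.
\end{lemma}
\begin{proof}
Suppose that $x_1,\dots,x_4$ is such a path, and let $x_0$ and $x_5$ be its outer
neighbors in $H$. These six vertices are distinct, since otherwise $H$ would be
a cycle of length at most $5$. They lie consecutively on a directed cycle, so we
may assume that $x_i$ buys $(x_i,x_{i+1})$ for $0\le i\le4$. By
Lemma~\ref{lem:block} there is an $i\in\{0,1,2\}$ with
$\ecc(x_{i+1})\le\ecc(x_i)$. Let $x_i$ replace $(x_i,x_{i+1})$ by
$(x_i,x_{i+3})$, and consider a vertex $y$ with gate $g$.

Suppose that $g\in\{x_{i+1},x_{i+2}\}$. Some $w\in V(H)$ has $d(w,g)\ge6$, and so
$6+d(g,y)\le\ecc(w)\le\ecc(x_i)+2$. The new distance from $x_i$ to $y$ is at most
$3+d(g,y)\le\ecc(x_i)-1$.

Otherwise a shortest path from $x_{i+1}$ to $y$ continues with $x_i$ or with
$x_{i+2},x_{i+3}$. In both cases the new distance from $x_i$ to $y$ is at most
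$d(x_{i+1},y)-1\le\ecc(x_i)-1$. So $x_i$ lowers her cost, a contradiction.
\end{proof}

\begin{theorem}\label{thm:high}
For $\alpha>2$, every stable network has diameter at most $32\log n+2\alpha+2$.
\end{theorem}
\begin{proof}
We first show that $\rad(H)\le16\log n$ for every block $H$. We may assume
$\rad(H)\ge6$. By Lemma~\ref{lem:paths}, $H$ is not a cycle, and it arises from a
multigraph of minimum degree at least $3$ by replacing each edge with a path of
at most four edges. Such a multigraph on at most $n$ vertices has a cycle of
length at most $2\log n$. This is clear if it is not simple, and otherwise it is
the Moore bound~\cite[Section~1.3]{Die}. Thus $H$ has a cycle of length at most
$8\log n$, and Lemma~\ref{lem:girth} gives the claim.

Now let $x_0,\dots,x_\Delta$ be a shortest path whose length is the diameter.
Suppose that an inner vertex $x_i$ separates $x_0$ from $x_\Delta$. Then it
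separates one of them, say $x$, from a vertex farthest from $x_i$. Together with
Lemma~\ref{lem:basic} for $j=0$ this gives
\[
 d(x,x_i)+\ecc(x_i)\le\ecc(x)\le\ecc(x_i)+1+\alpha .
\]
Hence $\min\{i,\Delta-i\}\le i_0$, where $i_0=\lfloor\alpha\rfloor+1$. It follows
that for $i_0<i<\Delta-i_0$ the two edges of the path at $x_i$ lie on a common
cycle. So either $\Delta-2i_0\le1$, or the subpath from $x_{i_0}$ to
$x_{\Delta-i_0}$ lies in one block. In both cases $\Delta-2i_0\le32\log n$.
\end{proof}

\noindent With Lemma~\ref{lem:radius} we obtain the following.

\begin{corollary}
For $\alpha>2$ we have $\PoA(n,\alpha)\le6+\frac{64\log n}{\alpha+2}$.
\end{corollary}

\section{Almost Tight Bounds for Edge Prices up to 1}\label{sec:low}
If $\alpha\le1$, then Lemma~\ref{lem:basic} holds automatically in a network
where all eccentricities are equal and nobody buys more than two edges. We
construct stable networks of this kind in three steps. Afterwards we show that
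their diameter is close to the largest possible.

\subsection{A Recursive Family of Graphs}
Our base graphs resemble the Sierpi\'nski and Hanoi graphs of~\cite{KM97,LLM}.
Those use essentially the same number of copies on every level of the
recursion. We let this number double from level to level, which halves the
logarithm of the size.

Let $A$ be a positive multiple of $6$ and put $a_j=2^jA+1$. By Kirkman's
theorem~\cite{Ki47}, every set of size $1$ modulo $6$ carries a \emph{Steiner
triple system}, that is, a family of triples that contains each pair exactly
once. For $j\ge1$, each point of such a system on $a_j$ points lies in
$(a_j-1)/2=a_{j-1}-1$ triples.

We define graphs $F_j$ with $a_j$ distinguished vertices, called \emph{corners}.
The graph $F_0$ is a clique on $a_0$ corners. To obtain $F_j$, take one copy of
$F_{j-1}$ for each point of a Steiner triple system on $a_j$ points. In copy $p$,
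assign distinct corners to the triples containing $p$. One corner $c_p$ is left
over. For each triple, identify the three corners assigned to it. The vertices
$c_p$ are the corners of $F_j$.

\begin{lemma}\label{lem:F}
The graph $F_j$ has the following properties.
\begin{enumerate}
\item Any two vertices have distance at most $2^j$.
\item Distinct corners have distance exactly $2^j$.
\item For each vertex $x$ and each real $g>0$, at most
$\max\{0,\,2^{j+1}/g-1\}$ corners are within distance $2^j-g$ of $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $j$. The case $j=0$ is immediate. For $j\ge1$, any two copies
$p\ne q$ share exactly one vertex $c_{pq}$, which gives the first property.

Write $d_p$ for the distance inside copy $p$. We claim that the distance in
$F_j$ from $x$ to $c_q$ is
\[
 \psi(x)=\begin{cases}
 d_q(x,c_q)&\text{if $x$ lies in copy $q$},\\
 d_p(x,c_{pq})+2^{j-1}&\text{if $x$ lies in a copy $p\ne q$}.
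 \end{cases}
\]
The function $\psi$ is well defined. Indeed, by induction, at the vertex of a
triple all three copies give $2^{j-1}$ if the triple contains $q$, and all three
give $2^j$ otherwise. Every edge lies in a copy, so $\psi$ changes by at most $1$
along it. Since $\psi(c_q)=0$, the distance is at least $\psi(x)$. There is also
a walk of length $\psi(x)$, which proves the claim. Taking $x=c_p$ gives the
second property.

For the third property we may assume $g\le2^j$. Let $x$ lie in copy $p$. For
$q\ne p$, the corner $c_q$ is counted exactly if $d_p(x,c_{pq})\le2^{j-1}-g$. Each
corner of copy $p$ equals $c_{pq}$ for at most two values of $q$. If $g>2^{j-1}$,
the count is therefore at most $1\le2^{j+1}/g-1$. Otherwise it is at most
$1+2(2^j/g-1)=2^{j+1}/g-1$.
\end{proof}

\subsection{Cells}
The second step follows Schlegel~\cite{Sch26}: we take a bipartite double cover,
subdivide it, and let the new vertices buy all edges.

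Fix $k\ge1$ and put $\rho=2^{k+1}$. A \emph{cell} has two \emph{hubs} $(x,0)$ and
$(x,2)$ for each vertex $x$ of $F_k$. For each ordered pair $(x,y)$ of equal or
adjacent vertices of $F_k$ it has a \emph{connector}, who buys edges to $(x,0)$
and $(y,2)$. We allow several connectors for the same pair. The \emph{height}
$h$ of a hub is its second coordinate, and connectors have height $1$. The
\emph{base} of a hub $(x,i)$ is $\{x\}$, and the base of a connector for $(x,y)$
is $\{x,y\}$.

For a vertex $v$ and a hub $w$ of a cell, we define the \emph{shortfall}
$\sigma(v,w)$ by writing their distance inside the cell as
\[
 \rho+|h(v)-h(w)|-\sigma(v,w).
\]

\begin{lemma}\label{lem:cell}
All shortfalls are nonnegative. If the bases of $v$ and $w$ are $\{c\}$ and
$\{c'\}$ for distinct corners $c,c'$, then $\sigma(v,w)=0$. For each $v$ and each
$\gamma>0$, at most $8\rho/\gamma$ corners $c$ have a hub $w=(c,i)$ with
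$\sigma(v,w)\ge\gamma$.
\end{lemma}
\begin{proof}
Walks between hubs correspond to walks in $F_k$ that may pause, and each step
changes the height. So the distance between $(x,i)$ and $(y,i')$ is $2\ell$,
where $\ell$ is the least integer with $\ell\ge d_{F_k}(x,y)$ that is even if
$i=i'$ and odd otherwise. Since $2^k$ is even, this distance is at most
$\rho+|i-i'|$, with equality if $d_{F_k}(x,y)=2^k$. A connector is one step farther
from a hub than the closer of her two neighbors. Hence $\sigma\ge0$.

Let $w=(c,i)$, and let $2^k-g$ be the distance in $F_k$ from $c$ to the base of
$v$. If $g=0$, the above gives $\sigma(v,w)=0$, which proves the second
statement. If $g\ge1$, then $v$ has distance at least $\rho-2g$ from $w$, and so
$\sigma(v,w)\le2g+2\le4g$. Thus $\sigma(v,w)\ge\gamma$ implies $g\ge\gamma/4$. By
Lemma~\ref{lem:F}, each of the at most two vertices in the base of $v$ accounts
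for at most $4\rho/\gamma$ such corners.
\end{proof}

\subsection{Stable Networks of Large Diameter}
In the bipartite networks of~\cite{Sch26}, a hub can lower her eccentricity by
buying one edge, so they are not stable for $\alpha<1$. We prevent this by
joining any two cells in two ways whose lengths differ by one.

Take $m=A\rho/4+1$ cells. The graph $F_k$ has $a_k=2(m-1)+1$ corners. For cell $p$,
set aside one corner $f_p$ and assign two of the others to each cell $q\ne p$.
Let $P_{pq}$ be the hub of height $0$ at the first of these two corners, and let
$Q_{pq}$ be the hub of height $2$ at the second. We call these hubs the
\emph{ports} of cell $p$. The network $G$ is obtained as follows: for all $p<q$,
\begin{itemize}
\item identify $P_{pq}$ with $P_{qp}$, and
\item let $Q_{pq}$ buy an edge to $Q_{qp}$, which we call a \emph{link}.
\end{itemize}
Connectors buy two edges and hubs buy at most one. Nobody buys an edge to a
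connector.

Put $R=2\rho+2$ and $\delta(i)=2\rho+\min\{i,5-i\}$, so that
\begin{equation}\label{eq:delta}
 \big(\delta(0),\delta(1),\delta(2),\delta(3),\delta(4)\big)
 =(R-2,\;R-1,\;R,\;R,\;R-1).
\end{equation}
In each cell $q$ we fix two \emph{targets}: a connector $z_{q,1}$ for the pair
$(f_q,f_q)$, and the hub $z_{q,2}=(f_q,2)$. The target $z_{q,\eta}$ has height
$\eta$. We say that a vertex $v$ is \emph{$\gamma$-close} to cell $q$ if
\[
 d(v,z_{q,\eta})\le\delta(h(v)+\eta)-\gamma
 \qquad\text{for some }\eta\in\{1,2\}.
\]

\begin{lemma}\label{lem:G}
The network $G$ has the following properties.
\begin{enumerate}
\item Its diameter is at most $R$.
\item For $1\le\gamma\le R$, each vertex is $\gamma$-close to at most
$11\rho/\gamma$ cells.
\item If a link is deleted, then its buyer has eccentricity at least $R+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $d_p$ for the distance inside cell $p$. Let $u$ and $v$ lie in cells
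$p\ne q$. By Lemma~\ref{lem:cell}, the route through $P_{pq}$ has length at most
$2\rho+h(u)+h(v)$, and the route through the link has length at most
$2\rho+5-h(u)-h(v)$. If $u$ and $v$ lie in the same cell, then the same bounds
hold for routes through a hub of height $0$ or $2$, respectively. Hence
$d(u,v)\le\delta(h(u)+h(v))\le R$.

For the other two properties fix a target $z=z_{q,\eta}$. Put
$\varphi(v)=d_q(v,z)$ for $v$ in cell $q$, and
\[
 \varphi(v)=\min\big\{d_p(v,P_{pq})+\rho+\eta,\ \
 d_p(v,Q_{pq})+\rho+3-\eta\big\}
\]
for $v$ in a cell $p\ne q$. By Lemma~\ref{lem:cell}, for distinct $p,q,s$ the
values at the ports are
\begin{align*}
 \varphi(P_{qp})&=\rho+\eta,& \varphi(P_{pq})&=\rho+\eta,&
 \varphi(P_{ps})&=\delta(\eta),\\
 \varphi(Q_{qp})&=\rho+2-\eta,& \varphi(Q_{pq})&=\rho+3-\eta,&
 \varphi(Q_{ps})&=\delta(2+\eta).
\end{align*}
So $\varphi$ is well defined at the identified vertices and changes by at most
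$1$ along each link. It also changes by at most $1$ along each edge of a cell,
and $\varphi(z)=0$. Therefore $d(v,z)\ge\varphi(v)$ for all $v$.

For $v$ in a cell $p\ne q$ this gives
\[
 d(v,z_{q,\eta})\ge\delta(h(v)+\eta)-\max\{\sigma(v,P_{pq}),\sigma(v,Q_{pq})\}.
\]
Different cells $q$ use different corners of cell $p$. By Lemma~\ref{lem:cell},
$v$ is thus $\gamma$-close to at most $1+8\rho/\gamma$ cells. This is at most
$11\rho/\gamma$, because $\gamma\le R\le3\rho$.

Finally, delete the link bought by $Q_{pq}$ and consider a path from $Q_{pq}$ to
$z=z_{q,2}$. It stays in cell $p$ until it meets another port $w$ of that cell, so
its length is at least $d_p(Q_{pq},w)+\varphi(w)$. For $w=P_{pq}$ this is
$(\rho+2)+(\rho+2)=R+2$. For every other port it is at least $\rho+R-1\ge R+1$.
\end{proof}

\begin{lemma}\label{lem:stable}
For $176/A\le\alpha\le1$, the network $G$ is stable and every agent has
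eccentricity $R$.
\end{lemma}
\begin{proof}
We have $m>A\rho/4\ge44\rho/\alpha$. For a vertex $v$, put $\eta(v)=2$ if $h(v)=0$
and $\eta(v)=1$ otherwise. By~\eqref{eq:delta}, all vertices $v$ and $t$ satisfy
\begin{equation}\label{eq:eta}
 \delta(h(v)+\eta(v))=R\qquad\text{and}\qquad\delta(h(t)+\eta(v))\ge R-1.
\end{equation}
Since $m>11\rho$, there is a cell to which $v$ is not $1$-close. Hence
$\ecc(v)\ge R$, and equality holds by Lemma~\ref{lem:G}. Now let an agent $v$
change her strategy to an arbitrary set $T$. To gain, she must lower her
eccentricity or buy fewer edges.

Suppose that her eccentricity becomes $R-\gamma$ with $\gamma\ge1$. For each cell
$q$, take a shortest path from $v$ to $z_{q,\eta(v)}$ in the new network. If it
lies in $G$, then $v$ is $\gamma$-close to $q$ in $G$. Otherwise it starts with an
edge to some $t\in T$ and continues in $G$ for at most $R-1-\gamma$ steps. Then
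$t$ is $\gamma$-close to $q$ by~\eqref{eq:eta}. Lemma~\ref{lem:G} yields
$(|T|+1)\cdot11\rho/\gamma\ge m$, and therefore
\[
 |T|+1>4\gamma/\alpha\ge\gamma/\alpha+3 .
\]
Agent $v$ bought at most two edges before. So she now pays at least
$\alpha(|T|-2)>\gamma$ more for edges, and she does not gain.

Suppose that she buys fewer edges. If $v$ is a hub, then she deletes her link.
This saves $\alpha\le1$ and raises her eccentricity by at least $1$. If $v$ is a
connector, then she must keep one edge to stay connected, say $T=\{t\}$. Since
$m>22\rho$, there is a cell $q$ to which neither $v$ nor $t$ is $1$-close. The
target $z_{q,\eta(t)}$ is different from $v$ and has distance $R$ from $t$ in $G$.
Its new distance from $v$ is at least $R+1$, while $v$ again saves only
$\alpha\le1$.
\end{proof}

\begin{theorem}\label{thm:lower}
For all $n\ge3$ and $0<\alpha\le1$ we have
$\PoA(n,\alpha)\ge2^{\Phi_n(\log(1/\alpha))-13}$.
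\end{theorem}
\begin{proof}
Put $\lambda=\log(1/\alpha)$ and $k=\lfloor\Phi_n(\lambda)\rfloor-12$. If $k<1$,
then the claimed bound is below $1$. So let $k\ge1$ and choose
$A=6\lceil30/\alpha\rceil$. Then $180/\alpha\le A\le186/\alpha$, and hence
$\log(2A)\le\lambda+9$.

The graph $F_k$ is a union of $a_1\cdots a_k$ cliques of size $a_0$. With one
connector per pair, each clique contributes at most $2a_0+a_0^2\le2a_0^2$
vertices to a cell. Thus $G$ has $n'\le2m\,a_0^2\,a_1\cdots a_k$ vertices. From
$a_j\le2^j\cdot2A$ and $2m\le2^k\cdot2A$ we get
\[
 \log n'\le\frac{k(k+3)}2+(k+3)\log(2A)
 \le\frac{(k+3)^2}2+(k+3)(\lambda+9).
\]
The slope of $\Phi_n$ is at least $-1$ on $[0,\infty)$, so
$k+3\le\Phi_n(\lambda)-9\le\Phi_n(\lambda+9)$. It follows that $n'\le n$. We add
$n-n'$ further connectors for an arbitrary pair in one cell.

By Lemma~\ref{lem:stable} the resulting network is stable and has social cost at
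least $nR$. A star costs less than $3n$. Hence
$\PoA(n,\alpha)>R/3>2^k>2^{\Phi_n(\lambda)-13}$.
\end{proof}

\subsection{An Almost Matching Upper Bound}
Let $\beta(s)$ be the smallest number of vertices in a ball of radius $s$.
Demaine et al.~\cite{De07} compare $\beta(4s+1)$ with $\beta(s)$ by packing
disjoint balls. We replace the packing by the standard random choice of a
hitting set. Then the radius only has to grow by a factor close to $2$.

\begin{lemma}\label{lem:growth}
In a stable network of radius $r$, all integers $s,t\ge1$ with $s+2t\le r$ satisfy
\[
 \beta(2s+t+1)\ge\frac{t}{\alpha(1+\ln n)}\,\beta(s).
\]
\end{lemma}
\begin{proof}
Let $U$ be the ball of radius $2s+t+1$ around an agent $v$, and put
$\theta=\beta(s)/|U|\le1$. Let $W$ be the set of vertices at distance exactly
$s+t+1$ from $v$. For each $w\in W$, the ball of radius $s$ around $w$ lies in $U$
and contains at least a $\theta$-fraction of $U$. A sample of
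$\lceil(\ln n)/\theta\rceil$ independent uniform vertices of $U$ misses this ball
with probability at most $1/n$. Since $|W|<n$, there is a set $T$ with
$|T|\le(1+\ln n)/\theta$ that meets all these balls. None of them contains $v$, so
we may assume $v\notin T$.

Let $v$ buy additional edges to $T$. Her distance to each vertex of $W$ drops by
at least $t$, and hence so does her distance to each vertex that is farther
away. All other vertices are within distance $s+t\le\ecc(v)-t$. So her
eccentricity drops by at least $t$, and stability gives
$t\le\alpha|T|\le\alpha(1+\ln n)|U|/\beta(s)$.
\end{proof}

\begin{theorem}\label{thm:upper}
Let $0<\alpha\le2$ and $\lambda=\max\{0,\log(1/\alpha)\}$. Then
$\PoA(n,\alpha)=O\big(2^{\Phi_n(\lambda)}\log^{3/2}n\big)$, where the implied
constant is absolute.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:radius} it suffices to bound the radius $r$ of a stable network.
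Put
\[
 \varepsilon=\frac1{\sqrt{\log n}},\qquad
 \kappa=\log\frac{1+\ln n}{\varepsilon}+\frac32=\frac32\log\log n+O(1).
\]
Define $s_0=1$, $t_j=\lceil\varepsilon s_j\rceil$ and $s_{j+1}=2s_j+t_j+1$. Then
$t_j\le s_j$ and $s_{j+1}+2\le(2+\varepsilon)(s_j+2)$, so
$2^j\le s_j\le3(2+\varepsilon)^j$. Since $1/\alpha\ge2^{\lambda-1}$, we also have
\[
 \log\frac{t_j}{\alpha(1+\ln n)}\ge j+\frac12+\lambda-\kappa .
\]
Let $k=\lceil\Phi_n(\lambda-\kappa)\rceil\ge1$. If $r\ge3s_{k-1}$, then
Lemma~\ref{lem:growth} applies to $s_j,t_j$ for all $j<k$. With $\beta(1)\ge2$ it
gives
\[
 \log\beta(s_k)\ge1+\frac{k^2}2+k(\lambda-\kappa)\ge1+\log n ,
\]
which is impossible. Therefore
$r<3s_{k-1}\le9(2+\varepsilon)^{\Phi_n(\lambda-\kappa)}$.

From $(\lambda-\kappa)^2\le\lambda^2+\kappa^2$ we obtain
\[
 \Phi_n(\lambda-\kappa)\le\Phi_n(\lambda)+\kappa+\frac{\kappa^2}{2\sqrt{2\log n}}
 =\Phi_n(\lambda)+\kappa+O(1).
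\]
This is $O(\sqrt{\log n})$, so $(1+\varepsilon/2)^{\Phi_n(\lambda-\kappa)}=O(1)$.
We conclude that $r=O(2^{\Phi_n(\lambda)+\kappa})$.
\end{proof}

\noindent For fixed $\lambda$ we have $\Phi_n(\lambda)=\sqrt{2\log n}-O(1)$.
Theorems~\ref{thm:lower} and~\ref{thm:upper} thus determine the constant in the
exponent.

\begin{corollary}
For every fixed $\alpha\in(0,1]$ we have
$\PoA(n,\alpha)=2^{\sqrt{2\log n}+O(\log\log n)}$.
\end{corollary}

\noindent We can also say exactly which low prices give a constant price of
anarchy.

\begin{corollary}
Let $0<\alpha(n)\le1$. Then $\PoA(n,\alpha(n))$ is bounded if and only if there is
an $\varepsilon>0$ such that $\alpha(n)\le n^{-\varepsilon}$ for all large $n$.
\end{corollary}
\begin{proof}
For $\alpha\le n^{-\varepsilon}$ the price of anarchy is $O(4^{1/\varepsilon})$
by~\cite[Proposition~2.1]{Sch26}. Conversely, if it is bounded, then
Theorem~\ref{thm:lower} gives $\Phi_n(\log(1/\alpha))\le K$ for a constant $K>0$.
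This means that $\log n\le K^2/2+K\log(1/\alpha)$, that is,
$\alpha\le2^{K/2}n^{-1/K}$.
\end{proof}

\section{Conclusion}
The max-distance game behaves very differently on the two sides of the interval
$(1,2]$. Above it, critical pairs force the girth of a block to be proportional
to its radius, and the price of anarchy is at most logarithmic. We do not claim
that this logarithm is necessary. Below it, the price of anarchy is
$2^{(\sqrt2+o(1))\sqrt{\log n}}$ at every fixed price, and our two bounds differ by
a factor of $O(\log^{3/2}n)$.

The interval itself is left open. Our construction fails there because a
connector would drop one of her edges. Our girth argument fails because strong
critical pairs are no longer excluded, so that a vertex of a block may buy both
of its edges on a min cycle. Understanding such vertices seems to be the next
step towards deciding whether the price of anarchy is polylogarithmic for all
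$\alpha>1$.

\begin{thebibliography}{99}
\bibitem{AM17} C.~\`Alvarez and A.~Messegu\'e. Network creation games: Structure
vs anarchy. arXiv:1706.09132, 2017.

\bibitem{BL18} D.~Bil\`o and P.~Lenzner. On the tree conjecture for the network
creation game. In \emph{STACS}, 2018. arXiv:1710.01782.

\bibitem{De07} E.~D. Demaine, M.~Hajiaghayi, H.~Mahini, and M.~Zadimoghaddam. The
price of anarchy in network creation games. \emph{ACM Transactions on
Algorithms}, 8(2), 2012. Conference version in \emph{PODC}, 2007.

\bibitem{Die} R.~Diestel. \emph{Graph Theory}. Springer, 5th edition, 2017.

\bibitem{DV24} J.~Dippel and A.~Vetta. One $n$ remains to settle the tree
conjecture. In \emph{STACS}, pages 28:1--28:16, 2024.

\bibitem{Fab03} A.~Fabrikant, A.~Luthra, E.~Maneva, C.~H. Papadimitriou, and
S.~Shenker. On a network creation game. In \emph{PODC}, pages 347--351, 2003.

\bibitem{Ki47} T.~P. Kirkman. On a problem in combinations. \emph{Cambridge and
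Dublin Mathematical Journal}, 2:191--204, 1847.

\bibitem{KM97} S.~Klav\v{z}ar and U.~Milutinovi\'c. Graphs $S(n,k)$ and a variant
of the Tower of Hanoi problem. \emph{Czechoslovak Mathematical Journal},
47:95--104, 1997.

\bibitem{KP99} E.~Koutsoupias and C.~H. Papadimitriou. Worst-case equilibria. In
\emph{STACS}, pages 404--413, 1999.

\bibitem{LLM} M.~Lavrov, P.-S. Loh, and A.~Messegu\'e. Distance-uniform graphs
with large d-iameter. arXiv:1703.01477, 2017.

\bibitem{L14} P.~Lenzner. \emph{On Selfish Network Creation}. PhD thesis,
Humboldt-Universit\"at zu Berlin, 2014.

\bibitem{MS13} M.~Mihal\'ak and J.~C. Schlegel. The price of anarchy in network
creation games is (mostly) constant. \emph{Theory of Computing Systems},
53(1):53--72, 2013.

\bibitem{Sch26} C.~Schlegel. The price of anarchy in the max-distance network
creation game is not constant. arXiv:2609.17395, 2026.

\bibitem{W22} Q.~Wang. On tree equilibria in max-distance network creation games.
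In \emph{SAGT}, pages 293--310, 2022. arXiv:2106.15961.
\end{thebibliography}

\end{document}
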